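# A short proof of Hölder regularity for the spectrum of translation flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forni, and Bufetov and Solomyak, proved that for almost every translation flow in genus at least two, twisted Birkhoff integrals of Lipschitz functions have a power saving, so that their spectral measures are Hölder. We give a short proof. Apart from classical facts, it uses three elementary lemmas and, like the earlier proofs, the positivity of the second Kontsevich–Zorich exponent. It needs no twisted cohomology, Rauzy–Veech induction, symbolic coding, Riesz products or large deviations.

## 1. Introduction

Let $\omega$ be an abelian differential on a closed surface $M$, and let $h_\tau$ be its vertical flow. Write
$$\mathbf e(z)=e^{2\pi i z},\qquad Q(\lambda)=|\lambda|+|\lambda|^{-1},\qquad \|f\|_{\rm Lip}=\sup|f|+\operatorname{Lip}(f),$$
where the Lipschitz constant refers to the flat metric. The spectral measure $\sigma_f$ is defined by $\int \mathbf e(\xi\tau)\,d\sigma_f(\xi)=\langle f\circ h_\tau,f\rangle$.

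**Theorem 1.** *Let $\mathcal H$ be a stratum of unit-area abelian differentials of genus $g\ge2$. There is $\alpha\in(0,1)$ such that for Masur–Veech almost every $\omega\in\mathcal H$ there is $C=C(\omega)$ with the following property. For every Lipschitz $f$, every $\lambda\ne0$, every $R>0$ and every point $p$ whose orbit is defined on $[0,R]$,*
$$\Big|\int_0^R \mathbf e(-\lambda\tau)f(h_\tau p)\,d\tau\Big|\le C\,Q(\lambda)\,\|f\|_{\rm Lip}\,R^{\alpha}. \tag{1}$$
*Consequently, for all $r>0$,*
$$\sigma_f([\lambda-r,\lambda+r])\le \pi^2C^2Q(\lambda)^2\,\|f\|_{\rm Lip}^2\;r^{2(1-\alpha)}. \tag{2}$$

Taking $\lambda\in[B^{-1},B]$ gives the main results of Bufetov and Solomyak [BS21, Theorems 1.1 and 1.3]. (The norm of $f$ in their Theorem 1.1 should be squared, since $\sigma_f$ is quadratic in $f$.)

### Previous work

Avila and Forni [AF] proved that almost every such flow is weakly mixing, using a criterion of Veech [V84]. Bufetov and Solomyak [BS18] obtained Hölder bounds in genus two. I know of two proofs in arbitrary genus.

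* Forni [F22], see also [F23], constructs a cocycle on twisted cohomology and proves a variational formula for its Hodge norm. He passes to twisted integrals by Sobolev estimates for currents. His result has polynomial dependence on $\lambda$ and allows $f\in H^1(M)$, a larger class than ours.
* Bufetov and Solomyak [BS21] code the flow by a random $S$-adic system. They rely on estimates for matrix Riesz products, a large deviation bound, and an exponential tail estimate for Teichmüller return times [BS18, Propositions 7.1, 6.1 and 11.3].

Avila, Forni and Safaee [AFS] later treated the harder case of interval exchanges, using the symbolic estimates of [BS18, BS21].

### What is new

The contribution is the proof, which is complete in §§2–5. As in both earlier proofs, there are two steps.

1. *A quantitative Veech criterion* (Lemmas 1 and 2). We follow a single number: the largest twisted average over all orbit segments of length **at least** $R$. This number is monotone in $R$, so unfavourable scales need no estimate. At a favourable scale, two parallel pieces of orbit partly cancel, and the number drops by a fixed factor. The triangle inequality thus replaces the twisted cocycle of [F22], and the coding and Riesz products of [BS21]. This is the main simplification.
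2. *Counting the exceptional parameters* (Lemma 3). We work on one surface at equally spaced Teichmüller times, so each step has bounded branching. Birkhoff's theorem then replaces the tail and large deviation estimates used in [BS21].

Section 6, which is not needed for Theorem 1, recovers the two generalizations given in [BS21]. It also shows that the exponential moment hypothesis in their symbolic theorem can be dropped.

Cancellation between two copies of a tile separated by a return word is an idea from [BS14, BS18]. Flat rectangles are used for a qualitative Veech-type criterion in [ACF]. Lemma 3 is a form of the Erdős–Kahane, or linear elimination, argument of [AF, Appendix A], [F22, §6] and [BS21, §6].

## 2. Standard facts, and a statement on one surface

Write $\omega=dx+i\,dy$ and let $\Sigma$ be its zero set. The Teichmüller flow is $g_t\omega=e^t dx+ie^{-t}dy$, on the same topological surface $M$. A *vertical segment* is a piece of orbit $\gamma:[0,\ell]\to M\setminus\Sigma$, and $|\gamma|=\ell$ is its length. Put
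$$V=H^1(M,\mathbb R),\qquad \Lambda=H^1(M,\mathbb Z).$$
We use four known facts.

**(F1) Minimality** ([K]; see [MT]). If $\omega$ has no vertical saddle connection and $I$ is a horizontal interval, then every sufficiently long vertical segment meets $I$. By Poincaré recurrence, this applies to almost every $\omega$ for any $g_t$-invariant probability measure on $\mathcal H$.

**(F2) The Hodge norm** ([F02]). The Hodge norm $\|\cdot\|_\omega$ is a Euclidean norm on $V$. It depends continuously on $\omega$, and $\|v\|_{g_t\omega}\le e^{|t|}\|v\|_\omega$. We write $\operatorname{dist}_\omega$ for the associated distance.

**(F3) Exponents** (the multiplicative ergodic theorem). Let $\mu$ be an ergodic $g_t$-invariant probability measure on $\mathcal H$. There are numbers $1=\theta_1\ge\dots\ge\theta_{2g}$ such that, for $\mu$-almost every $\omega$, the singular values of the identity map $(V,\|\cdot\|_\omega)\to(V,\|\cdot\|_{g_t\omega})$ are $e^{(\theta_i+o(1))t}$ as $t\to\infty$. Let $\kappa$ be the number of positive $\theta_i$.

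**(F4) The Masur–Veech measure.** A stratum has finitely many components [KZ]. On each, the Masur–Veech measure is finite and ergodic [M, V82], and $\kappa=g$ by Forni's theorem [F02]. We use only $\kappa\ge2$.

Call a smooth closed real $1$-form $\eta$ on $M$ *admissible* if its supremum norm $\|\eta\|_\infty$ in the flat metric is finite. For a vertical segment $\gamma$, set
$$S_\eta(f,\gamma)=\int_0^{|\gamma|}F(\tau)\,d\tau,\qquad F(\tau)=\mathbf e\Big(-\int_{\gamma[0,\tau]}\eta\Big)f(\gamma(\tau)).$$
The integral of $F$ over a subinterval has the same modulus as $S_\eta$ of the corresponding subsegment. The integral in (1) is the case $\eta=\lambda\,dy$.

**Theorem 2.** *Let $\mu$ and $\kappa$ be as in (F3), and let $\delta>0$. There is $\alpha\in(0,1)$ such that for $\mu$-almost every $\omega$ the unit sphere of $(V,\|\cdot\|_\omega)$ contains a set $Z$, with $\dim_H Z\le 2g-\kappa+\delta$, having the following property. If $\eta$ is admissible and $[\eta]$ is a nonzero class whose direction is not in $Z$, then*
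$$|S_{\lambda\eta}(f,\gamma)|\le C(\omega,\eta)\,Q(\lambda)\,\|f\|_{\rm Lip}\,|\gamma|^\alpha$$
*for all Lipschitz $f$, all $\lambda\neq0$ and all vertical segments $\gamma$.*

## 3. Three lemmas

### Repetitions

A *repetition* in a vertical segment $\gamma$ consists of:

* times $s,t$ with $s>1$, $t>s+2$ and $|\gamma|>t+2$;
* a closed flat rectangle immersed in $M\setminus\Sigma$, of height $1$ and width in $[0,1)$, whose vertical sides are $\gamma[s,s+1]$ and $\gamma[t,t+1]$.

A repetition cuts $\gamma$ into five pieces of length at least $1$, of which the second and fourth run side by side. Its *class* $c\in H_1(M,\mathbb Z)$ is the class of $\gamma[s,t]$ closed up by the bottom side of the rectangle.

Call $\omega$ *$(\rho,L)$-good* if the following two conditions hold.

* **(G1)** Every nonzero $K\in\Lambda$ has $\|K\|_\omega\ge8\rho$.
* **(G2)** Whenever $\operatorname{dist}_\omega(v,\Lambda)\ge\rho$, every vertical segment of length $L$ has a repetition whose class satisfies $|1+\mathbf e(v(c))|<2-1/L$.

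Condition (G2) persists when $L$ increases. It is also a Borel condition. Indeed, in a local chart, the triples $(\omega,v,\gamma(0))$ that violate it form a locally closed set, because repetitions persist under perturbation. The projection of this set is $\sigma$-compact.

**Lemma 1.** *If $\omega$ has no vertical saddle connection and $\rho>0$, then (G2) holds for all large $L$.*

*Proof.* Choose an open horizontal interval $I$, of length less than $1$, whose closure is the base of a closed rectangle of height $3$ embedded in $M\setminus\Sigma$. A *return loop* is a vertical segment with both ends on $I$, closed up along $I$. Its vertical part has length greater than $2$.

Return loops generate $H_1(M,\mathbb Z)$. To see this, represent a class by a loop in $M\setminus\Sigma$. Every vertical leaf is infinite in at least one direction. So by (F1), every point of the loop has a neighbourhood that slides vertically into $I$. Cut the loop into finitely many arcs lying in such neighbourhoods, and slide each arc into $I$. The loop is then homotopic to a concatenation of paths in $I$ and vertical paths with both ends on $I$. Its class is therefore a signed sum of return loops.

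Choose return loops $c_1,\dots,c_d$ that generate, with vertical lengths $\ell_1,\dots,\ell_d$. The continuous function $v\mapsto\min_j|1+\mathbf e(v(c_j))|$ on the torus $V/\Lambda$ equals $2$ only at the origin. By compactness, for large $L$ it is less than $2-1/L$ wherever $\operatorname{dist}_\omega(v,\Lambda)\ge\rho$.

Since $I$ is open, there is an interval $I_j\subset I$ each point of which starts a return loop of class $c_j$ and vertical length $\ell_j$. By (F1), there is $T$ such that every vertical segment of length $T$ meets every $I_j$. Let $L>T+4+\max_j\ell_j$. A segment of length $L$ meets $I_j$ at some time $s\in[2,T+2]$, and the times $s$ and $s+\ell_j$ give a repetition of class $c_j$. ∎

### Damping

Fix $\omega$, an admissible $\eta$ and a Lipschitz $f$. Put
$$A=(1+2\pi\|\eta\|_\infty)\|f\|_{\rm Lip},\qquad m(R)=\sup_{|\gamma|\ge R}\frac{|S_\eta(f,\gamma)|}{|\gamma|},\qquad a(R)=m(R)+\frac AR .$$
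The function $a$ is nonincreasing, and $a(1)\le2A$.

**Lemma 2.** *Let $L\ge3$ and $R\ge 1$. Suppose that $\omega'=g_{\log R}\,\omega$ satisfies (G2) and that $\operatorname{dist}_{\omega'}([\eta],\Lambda)\ge\rho$. Then*
$$a(LR)\le\Big(1-\frac1{2L^2}\Big)a(R).$$

*Proof.* We measure all lengths in $\omega$. Let $LR\le|\gamma|\le2LR$. By (G2) for $\omega'$, the segment $\gamma$ splits into five pieces of length at least $R$. The second and fourth, say $\gamma[s,s+R]$ and $\gamma[t,t+R]$, are the vertical sides of a rectangle of width less than $1/R$. Moreover, if $c$ is the class of this repetition, then $z=\mathbf e(-\int_c\eta)$ satisfies $|1+z|<2-1/L$.

For $0\le\tau\le R$, close up $\gamma[s+\tau,t+\tau]$ horizontally across the rectangle. The resulting loop has class $c$. Since $\eta$ is closed,
$$\Big|\int_{\gamma[s+\tau,t+\tau]}\eta-\int_c\eta\Big|\le\frac{\|\eta\|_\infty}R .$$
Also $|f(\gamma(t+\tau))-f(\gamma(s+\tau))|\le\operatorname{Lip}(f)/R$. Hence
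$$|F(t+\tau)-zF(s+\tau)|\le A/R .$$

The second and fourth pieces together therefore contribute at most $|1+z|\,m(R)R+A$ to $|S_\eta(f,\gamma)|$. The other three contribute at most $m(R)(|\gamma|-2R)$. Thus
$$\frac{|S_\eta(f,\gamma)|}{|\gamma|}\le\Big(1-\frac{R}{L|\gamma|}\Big)m(R)+\frac A{|\gamma|}\le\Big(1-\frac1{2L^2}\Big)m(R)+\frac A{LR}.$$

Every longer segment can be cut into segments with lengths in $[LR,2LR]$, so the right side bounds $m(LR)$. Add $A/(LR)$ and use $2/L\le1-1/(2L^2)$. ∎

### Covering

Let $\|\cdot\|_0,\|\cdot\|_1,\dots$ be Euclidean norms on $V$ with $\|\cdot\|_{n+1}\le3\|\cdot\|_n$. The terms "$n$-diameter", "$n$-ball" and $\operatorname{dist}_n$ refer to $\|\cdot\|_n$. Put $D=13^{2g}$.

**Lemma 3.** *Let $X\subset V$ have $0$-diameter at most $6\rho$, and let $J\subset\{0,\dots,N-1\}$. Suppose that for every $n<N$ outside $J$,*

* *$\|K\|_n\ge8\rho$ for all nonzero $K\in\Lambda$, and*
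* *$\operatorname{dist}_n(v,\Lambda)<\rho$ for all $v\in X$.*

*Then $X$ is a union of at most $D^{|J|}$ sets of $N$-diameter at most $6\rho$.*

*Proof.* Let $Y\subset X$ have $n$-diameter at most $6\rho$. By the usual volume bound, $Y$ is covered by $D$ $n$-balls of radius $\rho$. If $n\notin J$, one ball suffices: lattice points at distance less than $\rho$ from points of $Y$ are less than $8\rho$ apart, so they coincide. An $n$-ball of radius $\rho$ has $(n+1)$-diameter at most $6\rho$. The lemma follows by induction on $n$. ∎

## 4. Proof of Theorem 2

**Choice of constants.** The time-$t$ map of an ergodic flow is ergodic for all but countably many $t$. Fix $b\in[2,3]$ such that $g_{\log b}$ is $\mu$-ergodic. Write $\omega_n=g_{n\log b}\,\omega$ and $\|\cdot\|_n=\|\cdot\|_{\omega_n}$. By (F2), $\|\cdot\|_{n+1}\le3\|\cdot\|_n$.

Fix $0<\chi<\theta_\kappa\log b$. Let $0<\varepsilon<\min(1,\chi)$ be small, as specified below. Choose first $\rho$, and then $L=b^k\ge3$ with $k\in\mathbb N$, so that the $(\rho,L)$-good surfaces have measure greater than $1-\varepsilon$. This is possible by Lemma 1.

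By Birkhoff's theorem and (F3), almost every $\omega$ satisfies the following for all large $N$:

* fewer than $\varepsilon N$ of the surfaces $\omega_0,\dots,\omega_{N-1}$ fail to be good;
* the identity $(V,\|\cdot\|_0)\to(V,\|\cdot\|_N)$ has $\kappa$ singular values that are at least $e^{\chi N}$.

Fix such an $\omega$. Say that the time $n$ *damps* $v\in V$ if $\omega_n$ is good and $\operatorname{dist}_n(v,\Lambda)\ge\rho$. Define
$$E_N=\{v:\ e^{-\varepsilon N}\le\|v\|_0\le e^{\varepsilon N},\ \text{and fewer than $\varepsilon N$ times $n<N$ damp $v$}\}.$$
Let $P(v)=v/\|v\|_0$, and let $Z$ be the set of directions that lie in $P(E_N)$ for infinitely many $N$.

**The set $Z$ is small.** Let $N$ be large. For $v\in E_N$, let $J(v)$ be the set of $n<N$ such that $\omega_n$ is not good or $n$ damps $v$. Then $|J(v)|\le2\varepsilon N$. Summing over subsets $J$ of $\{0,\dots,N-1\}$, we have
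$$\sum_{|J|\le2\varepsilon N}D^{|J|}\le\varepsilon^{-2\varepsilon N}\sum_J(\varepsilon D)^{|J|}=\big(\varepsilon^{-2\varepsilon}(1+\varepsilon D)\big)^N. \tag{3}$$

Cut $E_N$ into $O(e^{2g\varepsilon N})$ sets of $0$-diameter at most $6\rho$. Split each according to the value of $J(v)$, and apply Lemma 3. By (3), $E_N$ is a union of $O(e^{\beta N})$ sets of diameter at most $6\rho$ in both $\|\cdot\|_0$ and $\|\cdot\|_N$. Here
$$\beta=2g\varepsilon+2\varepsilon\log(1/\varepsilon)+\varepsilon D,$$
which tends to $0$ with $\varepsilon$.

Take a basis that is orthonormal for $\|\cdot\|_0$ and orthogonal for $\|\cdot\|_N$. In this basis, each of these sets lies in a box with $\kappa$ sides at most $6\rho e^{-\chi N}$ and the other sides at most $6\rho$. Such a box is covered by $O(e^{(2g-\kappa)\chi N})$ sets of $0$-diameter at most $e^{-\chi N}$.

The map $P$ is $2e^{\varepsilon N}$-Lipschitz on $E_N$. So $P(E_N)$ is covered by $O(e^{((2g-\kappa)\chi+\beta)N})$ sets of diameter at most $2e^{-(\chi-\varepsilon)N}$. Summing over $N$ gives
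$$\dim_HZ\le\frac{(2g-\kappa)\chi+\beta}{\chi-\varepsilon}.$$
We take $\varepsilon$ so small that the right side is at most $2g-\kappa+\delta$. This choice does not depend on $\omega$.

**The estimate outside $Z$.** Let $\eta$ be admissible, with $[\eta]\ne0$ and $P([\eta])\notin Z$. Since $E_N=-E_N$, there is $N_0$ such that no real multiple of $[\eta]$ lies in $E_N$ for any $N\ge N_0$.

Define $a(R)$ as in §3, using $f$ and the form $\lambda\eta$. Put $\nu=\varepsilon/(2kL^2)$. We claim that for all $N\ge0$,
$$\sup_{|\gamma|\ge b^{N+k}}\frac{|S_{\lambda\eta}(f,\gamma)|}{|\gamma|}\le C(\omega,\eta)\,Q(\lambda)\,\|f\|_{\rm Lip}\,e^{-\nu N}. \tag{4}$$

The left side is at most $\sup|f|$. This settles the case $N<N_0$. It also settles the case $\|\lambda[\eta]\|_0\notin[e^{-\varepsilon N},e^{\varepsilon N}]$, because then $e^{\nu N}\le e^{\varepsilon N}\le C(\omega,\eta)Q(\lambda)$.

In the remaining case, at least $\varepsilon N$ times $n<N$ damp $\lambda[\eta]$. At least $\varepsilon N/k$ of them are congruent modulo $k$, and so are at least $k$ apart. At each of these times, Lemma 2 gives
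$$a(b^{n+k})\le\Big(1-\frac1{2L^2}\Big)a(b^n).$$
Since $a$ is nonincreasing, $a(b^{N+k})\le e^{-\nu N}a(1)$. As $a(1)\le2(1+2\pi|\lambda|\|\eta\|_\infty)\|f\|_{\rm Lip}$, this proves (4).

If $|\gamma|\ge b^k$, apply (4) with $b^{N+k}\le|\gamma|<b^{N+k+1}$. For shorter segments, use the trivial bound. Theorem 2 follows with $\alpha=1-\nu/\log b$. ∎

## 5. Proof of Theorem 1

By (F4), we may work in one component, with $\mu$ the normalized Masur–Veech measure and $\kappa\ge2$. Take $\alpha$ from Theorem 2 with $\delta=1/2$. Then $\dim_HZ\le2g-3/2$, while the sphere has dimension $2g-1$. So the cone over $Z$ is Lebesgue null in $V$.

Rescaling $\omega$ changes only the constant in (1), so we may allow differentials of any area. It then suffices to prove (1) Lebesgue almost everywhere in period coordinates. Call a differential *typical* if its unit-area rescaling satisfies the conclusion of Theorem 2. Almost every differential is typical.

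We use the standard description of period coordinates near a differential $\omega_*$. Represent each $u\in H^1(M,\Sigma;\mathbb R)$, linearly in $u$, by a smooth closed form $\eta_u$ vanishing near $\Sigma$. For $u,w$ in a small ball $U$ about $0$, the form
$$\omega_{u,w}=\omega_*+\eta_u+i\eta_w$$
defines a translation surface in the same stratum, with periods $[\omega_*]+u+iw$. Countably many such charts cover the component.

The set of $(u,w)$ for which (1) holds with a given $C$ is closed, because a violation by particular $f,\lambda,R,p$ persists under perturbation. So the set where (1) holds with some $C$ is Borel. By Fubini's theorem, it suffices to prove (1) for almost every $w$, given almost every $u$.

For almost every $u$, some $\omega_{u,w_0}$ is typical. Fix such $u$ and $w_0$, and let $\omega=dx+i\,dy$ be the unit-area rescaling of $\omega_{u,w_0}$. For any $w\in U$, the real part of $\omega_{u,w}$ is a positive multiple of $dx$. Its imaginary part is
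$$\eta=\psi\,dx+\varphi\,dy,$$
where $\psi$ and $\varphi$ are smooth, are constant near $\Sigma$, and $\varphi>0$. Hence:

* $\eta$ is admissible and $\varphi$ is Lipschitz;
* the flat metrics of $\omega_{u,w}$ and $\omega$ are bi-Lipschitz equivalent;
* the two surfaces have the same oriented vertical leaves, and time along them for $\omega_{u,w}$ is measured by $\eta=\varphi\,dy$.

By a change of variable, the integral in (1) for $\omega_{u,w}$ equals $S_{\lambda\eta}(\varphi f,\gamma)$, where $\gamma$ is a vertical segment of $\omega$ with $|\gamma|\le R/\min\varphi$.

The map $w\mapsto[\eta]\in V$ is the restriction of a surjective affine map. So for almost every $w$, the class $[\eta]$ is nonzero and lies outside the cone over $Z$. For these $w$, Theorem 2 gives (1).

To deduce (2), take $R=1/(2r)$. If $|\xi-\lambda|\le r$, then $|\int_0^R\mathbf e((\xi-\lambda)\tau)\,d\tau|\ge2R/\pi$. Therefore
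$$\Big(\frac{2R}\pi\Big)^2\sigma_f([\lambda-r,\lambda+r])\le\int\Big|\int_0^R\mathbf e((\xi-\lambda)\tau)\,d\tau\Big|^2d\sigma_f(\xi)=\Big\|\int_0^R\mathbf e(-\lambda\tau)f\circ h_\tau\,d\tau\Big\|_{L^2}^2 .$$
Now apply (1). ∎

## 6. Complements

### Other invariant measures

Let $\mu$ be any ergodic $g_t$-invariant probability measure, and let $\delta>0$. Suppose that in the charts of §5, for almost every $u$, the conditional law of the direction of $[\operatorname{Im}\omega]\in V$ given $u$ vanishes on sets of dimension less than $2g-\kappa+\delta$. Then Theorem 1 holds for $\mu$-almost every $\omega$. To see this, use Theorem 2 with $\delta/2$ in §5, and replace Fubini's theorem by the disintegration of $\mu$. This is the extension described in [BS21, Remark 1.2].

### Random $S$-adic flows

Let $(\zeta_n)_{n\in\mathbb Z}$ be a stationary ergodic sequence of substitutions on $d\ge2$ letters, with transposed substitution matrices $A_n$. Put $A^{(n)}=A_n\cdots A_1$, and let $\kappa$ be the number of positive Lyapunov exponents. We assume the following.

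* The $A_n$ are invertible, and $\log^+\|A_1^{\pm1}\|$ are integrable.
* There is a word $q$ in the substitutions that cannot overlap itself, has a positive matrix, and is such that $qq$ has positive probability.
* The letter-count vectors $\bar u$ of the *good return words* $u$ generate $\mathbb Z^d$. Here $u$ is a good return word if $u$, followed by its own first letter, occurs in $q(j)$ for every letter $j$.

These are among the hypotheses of [BS21, Theorem 3.2]. We do not assume its exponential moment condition (d).

Consider the suspension flow with roof vector $s\in\mathbb R^d_+$, normalized to have total mass one. For each $n$, every orbit is a concatenation of *$n$-tiles*. An $n$-tile of type $j$ has length $(A^{(n)}s)_j$, and an $(n+1)$-tile of type $j$ consists of the $n$-tiles spelled by $\zeta_{n+1}(j)$.

We consider functions $f$ such that $|f|\le1$ and the restrictions of $f$ to any two $n$-tiles of the same type differ by at most $1$ in $L^1$, for all $n\ge1$. This includes the weakly Lipschitz functions of norm at most $1$ in [BS21]. For those, the pointwise difference is at most the measure of the base of the corresponding tower.

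**Proposition 3.** *For each $\delta>0$ there is $\alpha<1$ such that the following holds almost surely. Let $H$ be a sum of Oseledets subspaces containing the unstable subspace. Then for all normalized positive $s\in H$ outside a set of dimension at most $\dim H-\kappa+\delta$, the integral in (1) is at most $C\,Q(\lambda)R^\alpha$ in modulus. The constant $C$ is independent of $f$, $\lambda$, $R$ and the starting point.*

*Proof.* Compose the substitutions between successive visits of the shift to the cylinder $[q.q]$. By Kac's formula, integrability persists and the exponents are multiplied by a constant. Now $\zeta_n$ begins and ends with $q$ for all $n\ge2$. For such $n$, the $n$-tiles have uniformly comparable lengths, and their minimal length $\ell_n$ satisfies $\ell_{n+1}\ge2\ell_n$.

Given $L\ge1$, call $n$ *good* if $n\ge2$ and $\|A_{n+1}\|\le L$. Say that $n$ *damps* $v$ if $n$ is good and $\operatorname{dist}(A^{(n)}v,\mathbb Z^d)\ge1/(4L)$.

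*Damping.* Let $m_n$ be the supremum of the moduli of the twisted averages of $f$ over $n$-tiles. The sequence $a_n=m_n+2/\ell_n$ is nonincreasing.

Suppose that $n$ damps $\lambda s$. By compactness of the torus, some good return word $u$ satisfies
$$|1+\mathbf e(\lambda\langle\bar u,A^{(n)}s\rangle)|\le2-c_1 .$$
Every $(n+1)$-tile contains two $n$-tiles of the same type that start $\langle\bar u,A^{(n)}s\rangle$ apart. Each fills a fraction at least $c_2$ of it. The constants $c_1,c_2>0$ depend only on $q$ and $L$. The triangle inequality, as in Lemma 2, gives $m_{n+1}\le(1-c_1c_2)m_n+1/\ell_{n+1}$. Hence
$$a_{n+1}\le\max(1-c_1c_2,\,3/4)\,a_n .$$

*Covering.* Put $\|v\|_n=|A^{(n)}v|$ on $H$. A set of $n$-diameter at most $1/2$ can be cut into $D_n=(C_d\|A_{n+1}\|)^d$ sets of $(n+1)$-diameter at most $1/2$. If $n$ is good and damps no point of the set, then its image under $A^{(n)}$ lies within $1/(4L)$ of a single lattice point, and no cut is needed.

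Given $\varepsilon>0$, choose $L$ so that the stationary mean of $\mathbf 1_{\|A_{n+1}\|>L}\log D_n$ is less than $\varepsilon$. By Birkhoff's theorem, the times $n<N$ that are not good multiply the number of pieces by $O(e^{\varepsilon N})$.

Define $E_N\subset H$ as in §4, but with fewer than $\varepsilon'N$ damping times. Apply (3) with $\varepsilon'$ and $(C_dL)^d$ in place of $\varepsilon$ and $D$. For $\varepsilon'$ small enough, the choice of the damping times and their cuts together contribute a factor at most $e^{\varepsilon N}$.

So $E_N$ is a union of $O(e^{(d+2)\varepsilon N})$ sets of diameter at most $1/2$ in both $\|\cdot\|_0$ and $\|\cdot\|_N$. On $H$, the map $A^{(N)}$ has $\kappa$ exponentially growing singular values. For small $\varepsilon$, the box count of §4 gives $\dim_HZ\le\dim H-\kappa+\delta$.

*Conclusion.* If the direction of $s$ is not in $Z$, the proof of (4) gives $m_N\le CQ(\lambda)e^{-\nu N}$ with a nonrandom $\nu>0$. The $N$-tiles have length $O(e^{KN})$ for a nonrandom $K>0$. An orbit segment of length $R\ge1$ consists of whole $N$-tiles and at most two partial ones. Its twisted integral is therefore at most $m_NR+O(e^{KN})$ in modulus. Take $N=\lfloor(\log R)/(2K)\rfloor$. The case $R<1$ is trivial. ∎

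The Hölder bound for the spectral measures follows as in §5.
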